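\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\Bp}{\mathscr B_p}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The exact near-critical constant]{The Exact Near-Critical Constant and the Radial Transition in Maz'ya's Two-Weight Hardy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant $C(p,\gamma)$ in Maz'ya's planar inequality between the gradient and the Hessian. Near $\gamma_c=1-2/p$, only its leading term was known for $p\ne2$. For every $1<p<\infty$ and all $\gamma\neq\gamma_c$ close to $\gamma_c$, we prove that $1/C(p,\gamma)$ equals a nonlinear eigenvalue on the circle. It follows that $|\gamma-\gamma_c|^pC(p,\gamma)$ is real analytic across $\gamma_c$, and we compute three terms of its expansion. For $p=1$ we obtain two terms. We then show that the eigenvalue formula does not hold for all parameters. Finally, we locate the transition to radial sharpness below $\gamma_c$ within $1/p$ for every $p>2$, and exactly for all large $p$.
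\end{abstract}
\maketitle

\section{Introduction}

\subsection{Maz'ya's problem and the quadratic case}
Let $1\le p<\infty$ and $\gamma\ne1-2/p$. Problem~3.11 of \cite{M} asks for the best constant in
\begin{equation}\label{main}
\int_{\R^2}|\nabla\psi|^p|x|^{p(\gamma-1)}\dd x\le C(p,\gamma)\int_{\R^2}|D^2\psi|^p|x|^{p\gamma}\dd x .
\end{equation}
Here $\psi\in C_0^\infty(\R^2;\R)$, with $\nabla\psi(0)=0$ if $\gamma<1-2/p$, and the Hessian carries the Frobenius norm. Throughout,
\[
a=\gamma-1+\frac2p,\qquad k=1-a,\qquad q=p-2,\qquad\lambda=\sqrt{1+a^2}.
\]
Truncating the potential $|x|^k\phi(\theta)$ shows that $C(p,\gamma)^{-1}$ is at most
\begin{equation}\label{Q}
\cQ_{p,a}[\phi]=\frac{\int_0^{2\pi}\bigl(a^2k^2\phi^2+2a^2\phi'^2+(\phi''+k\phi)^2\bigr)^{p/2}\dd\theta}{\int_0^{2\pi}(k^2\phi^2+\phi'^2)^{p/2}\dd\theta}.
\end{equation}
For $p=2$, Costin and Maz'ya \cite{CM} found the constant by Fourier analysis. The profile $\cos\theta$ is optimal for $|\gamma+1|\le\sqrt3$, and radial potentials are optimal otherwise.

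\subsection{Related works}
Hamamoto and Takahashi \cite{HT} extended the quadratic theory to curl-free fields in higher dimensions. For general $p$, Shaimerdenov and Yessirkegenov \cite{SY} proved that $2^{p/2}|a|^pC(p,\gamma)\to1$ as $a\to0$. Das \cite{D} obtained this limit with error $O(|a|)$, the best estimate known to us.

Both papers compute the radial constant $C_{\rm rad}=\lambda^{-p}$, and give sufficient conditions for $C=C_{\rm rad}$ and for $C>C_{\rm rad}$. For $a<0$ and large $p$, their conditions for $C=C_{\rm rad}$ require $k\ge(1+\sqrt2+o(1))p$. Das also observed that unstable perturbations of the radial state may oscillate in $\log|x|$. To our knowledge, for $p\neq2$ the constant had not been identified at any parameter with $C>C_{\rm rad}$, and no transition point was known.

\subsection{Main contributions}
Our principal result replaces the asymptotic formula by an identity. For $1<p<\infty$ and small $a\ne0$,
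\begin{equation}\label{formula}
C(p,\gamma)^{-1}=\min_\phi\cQ_{p,a}[\phi].
\end{equation}
The minimizer is unique up to rotations and multiples, the constant has a convergent expansion in $a$, and the deficit satisfies a quantitative bound. At $p=1$ we determine the first correction term.

It is natural to ask whether \eqref{formula} solves Maz'ya's problem for all parameters. We show that it does not: for each $a\ge1$ it fails once $p$ is large.

For $a<0$ and $p>2$ we prove radial sharpness when $k\ge2p$. For large $p$ we prove it up to the threshold of linear instability, which is therefore the exact transition.

\subsection{Strategy and organization}
Our lower bounds are proved on each circle $|x|=\mathrm{const}$, up to an exact derivative in $\log|x|$. Near $a=0$ we expand around the angular ground state, with an amplitude and a rotation that depend on the circle. This combines the ground state representation of Frank and Seiringer \cite{FS} with modulation in the spirit of \cite{BE,FZ}. The case $p=1$ starts from the dual test of \cite[Lemma~3.3]{D}.

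For radial sharpness we use homogeneous null Lagrangians, as do \cite{SY,D}, but with an anisotropic weight. At the threshold we adapt the computation behind the Bakry--\'Emery inequality on the circle (see \cite[Section~20]{V}).

Section~\ref{s2} states the auxiliary results, Section~\ref{s3} states the theorems, and Section~\ref{s4} contains the proofs.

\section{Preliminaries}\label{s2}
We write $\av f$ for the mean over $\Sone$, $\|f\|=\av{|f|^2}^{1/2}$, and $f^\vartheta=f(\cdot-\vartheta)$. The polar frame is $(e_r,e_\theta)$. Unless stated otherwise, $C$ is a constant depending only on $p$.

\subsection{The logarithmic cylinder}
Let $\mathcal I$ and $\mathcal J$ be the left and right integrals in \eqref{main}. We may assume $\mathcal J<\infty$. Put $t=\log|x|$, $V=e^{-kt}\psi$, and
\begin{gather*}
U=U[V]=(P,Q)=(V_t+kV,\,V_\theta),\\
H=H[V]=\bigl(P_t-aP,\ \sqrt2(Q_t-aQ),\ Q_\theta+P\bigr).
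\end{gather*}
Polar coordinates give (see \cite[Section~2]{SY})
\[
\mathcal I=\int_{\R\times\Sone}|U|^p,\qquad\mathcal J=\int_{\R\times\Sone}|H|^p,\qquad Q_t=P_\theta-kQ .
\]
In particular $H_2=\sqrt2(P_\theta-Q)$, so the Cartesian field $Z=Pe_r+Qe_\theta$ satisfies
\begin{equation}\label{Zth}
|Z_\theta|^2=(P_\theta-Q)^2+(Q_\theta+P)^2\le|H|^2 .
\end{equation}
For a function $\phi$ of $\theta$ alone, $\cQ_{p,a}[\phi]=\av{|H[\phi]|^p}/\av{|U[\phi]|^p}$.

The field $U$ vanishes for large $t$. It decays exponentially, together with its derivatives, as $t\to-\infty$. Indeed, if $\nabla\psi$ vanishes to order $l$ at the origin, then $U=O(e^{(a+l)t})$, and for $a<0$ the finiteness of $\mathcal J$ forces $a+l>0$. Hence no boundary terms in $t$ occur below.

The following test-function bound is essentially contained in \cite{SY,D}.

\begin{lemma}\label{test}
Let $W\in C^2(\R\times\Sone)$ be periodic in $t$, and let $c_0\in\R$. Put $U=(c_0,0)+U[W]$ and $H=c_0(-a,0,1)+H[W]$. If $U\not\equiv0$, then $C(p,\gamma)^{-1}\le\int|H|^p/\int|U|^p$, the integrals being taken over a period cell. In particular, $C(p,\gamma)^{-1}\le\lambda^p$ and $C(p,\gamma)^{-1}\le\cQ_{p,a}[\phi]$.
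\end{lemma}

\subsection{Convexity}
For $1<p<\infty$ set
\[
\Bp(X,Y)=|X+Y|^p-|X|^p-p|X|^qX\cdot Y,\qquad\Psi_\sigma(y)=(\sigma+y)^qy^2 .
\]
Taylor's formula gives the standard two-sided bound
\begin{equation}\label{B}
C^{-1}\Psi_{|X|}(|Y|)\le\Bp(X,Y)\le C\Psi_{|X|}(|Y|).
\end{equation}
For $\sigma\ge0$, the function $\Psi_\sigma$ vanishes at $0$ and is increasing and convex on $[0,\infty)$, since
\[
\Psi_\sigma''=(\sigma+y)^{q-2}\bigl(2\sigma^2+4(p-1)\sigma y+p(p-1)y^2\bigr).
\]
For $p>2$ we use Young's inequality in the form
\begin{equation}\label{young}
|H|^p\ge\tfrac p2\Theta^q|H|^2-\tfrac q2\Theta^p\qquad(\Theta\ge0).
\end{equation}

\subsection{The angular branch and its modulation}

\begin{lemma}\label{branch}
Let $1<p<\infty$. There is a real analytic curve $a\mapsto h_a\in C^2(\Sone)$, defined near $0$ and with $h_0=0$, such that $\phi_a=\cos\theta+ah_a$ has the following properties. It is even, and $\phi_a(\theta+\pi)=-\phi_a(\theta)$. For $a\ne0$ it is a critical point of $\cQ_{p,a}$ on $C^2(\Sone)$, and
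\[
\Lambda_a:=\cQ_{p,a}[\phi_a]=|a|^p\Phi_p(a),
\]
where $\Phi_p$ is real analytic near $0$ and $\Phi_p(0)=2^{p/2}$.
\end{lemma}

Write $U_a=U[\phi_a]$ and $H_a=H[\phi_a]$.

\begin{prop}[Modulated estimate]\label{mod}
Let $1<p<\infty$, and let $a\neq0$ be small. There are $\kappa_a\in\R$ and $m\in C(\Sone;\R^2)$, with $m(\theta+\pi)=-m(\theta)$, for which the following holds. Let $V\in C^2(\R\times\Sone)$ and fix $t$. Let $\vartheta$ maximize $\av{m^\vartheta\cdot U}$, and let $\varrho\ge0$ be the maximum. Then
\begin{equation}\label{slice}
\av{|H|^p-\Lambda_a|U|^p}\ge p\kappa_a\varrho^{p-1}\av{m^\vartheta\cdot U_t}+\tfrac12\av{\Bp(\varrho H_a^\vartheta,H-\varrho H_a^\vartheta)}.
\end{equation}
\end{prop}

\subsection{Reduction of radial sharpness to the circle}\label{red}
Let $p>2$, $k\ge2p-1$ and $0\le\tau\le1/2$. Set
\[
\beta=2-\frac{p-1}{k-1}\in[\tfrac32,2),\qquad r=p-q\tau,\qquad\eta=\frac{2q\tau}r .
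\]
For a smooth pair $(P,Q)$ on $\Sone$, let $R=(P^2+\beta Q^2)^{1/2}$, and assume $\av{R^r}=1$. Put $u=R^{r/2}$ and, where $R>0$,
\begin{gather*}
c=\frac PR,\qquad s=\frac QR,\qquad y=\frac{Q'}R,\qquad z=\frac{P'-kQ}R,\qquad v=(\beta-1)s^2,\\
\omega=1-\int_0^1\bigl(1-\beta s^2(1-\sigma^2)\bigr)^{(r-2)/2}\dd\sigma,\qquad\Gamma=\int_0^1(1-v\sigma)^{q/2}\dd\sigma .
\end{gather*}
Both $\omega$ and $\Gamma$ lie in $[0,1]$. With integrands taken to be zero where $R=0$, define
\begin{align*}
\cX&=\lambda^2\av{u^2v\Gamma(1-u^\eta)},\qquad
\cV=\lambda^2\av{u^2\bigl(\tfrac2pu^\eta+\tfrac qpu^{-2\eta/q}-1\bigr)},\\
\cF&=\bigl\langle u^2\bigl[y^2+(k^2-2rk)s^2+2z^2+2q\tau sz\\
&\hspace{5em}+2r\omega s(ks+z)-k(k-p)\omega s^2\bigr]\bigr\rangle-\cX-\cV .
\end{align*}

\begin{lemma}\label{reduce}
If, for some $\tau\in[0,1/2]$, one has $\cF\ge0$ for all such pairs, then $C(p,\gamma)=\lambda^{-p}$.
\end{lemma}

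The linear stability function of \cite{SY}, written in terms of $k$, is
\[
S_p(k)=k^2-2pk+1+\frac{p-2}{1+(k-1)^2}.
\]

\begin{prop}\label{large}
There is $p_0$ with the following property. If $p\ge p_0$, $2p-1\le k\le2p$, $S_p(k)\ge0$ and $\tau=1/(k\lambda^2)$, then $\cF\ge0$ for all pairs as above.
\end{prop}

\section{Main results}\label{s3}

\subsection{The exact near-critical constant}

\begin{thm}\label{T1}
For every $1<p<\infty$ there is $a_p>0$ such that, for $0<|a|<a_p$,
\[
C(p,\gamma)^{-1}=\min_{0\neq\phi\in C^2(\Sone)}\cQ_{p,a}[\phi]=|a|^p\Phi_p(a),
\]
with $\Phi_p$ real analytic on $(-a_p,a_p)$. The minimizers are the nonzero multiples of the rotations of $\phi_a$. As $a\to0$,
\begin{equation}\label{exp}
C(p,\gamma)=\frac{1}{2^{p/2}|a|^p}\exp\Bigl(-\frac p4a+\frac p{32}\bigl(2p-4-\sqrt{2p}\bigr)a^2+O(|a|^3)\Bigr).
\end{equation}
Moreover, every admissible potential of finite energy satisfies
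\begin{equation}\label{stab}
\mathcal J-\frac{\mathcal I}{C(p,\gamma)}\ge\pi\int_\R\ \inf_{\varrho\ge0,\ \vartheta}\av{\Bp(\varrho H_a^\vartheta,H-\varrho H_a^\vartheta)}\dd t .
\end{equation}
\end{thm}

\begin{rem}
For $p=2$, \eqref{exp} agrees with the value $(k^2+1)/(a^2(k^2+3))$ from \cite{CM}. For $p\ne2$, the proof shows that $\cos\theta$ already misses the coefficient of $a^2$. Estimate \eqref{stab} is a deficit--distance bound of the kind left open in \cite[Section~3.2]{SY}.
\end{rem}

\begin{thm}\label{T2}
As $a=\gamma+1\to0$,
\[
C(1,\gamma)=\frac1{\sqrt2\,|a|}\Bigl(1-\frac a4+O(|a|^{5/4})\Bigr).
\]
\end{thm}

\subsection{Failure of the angular formula}

\begin{thm}\label{T3}
Fix $a>0$ and let $\gamma=a+1-2/p$. Then $C(p,\gamma)>\lambda^{-p}$ for all sufficiently large $p$. If $a\ge1$, then for these $p$
\[
C(p,\gamma)^{-1}<\lambda^p\le\inf_\phi\cQ_{p,a}[\phi].
\]
\end{thm}

\subsection{The transition below the critical exponent}

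\begin{thm}\label{T4}
Let $p>2$ and $\gamma<1-2/p$. The function $S_p$ has exactly one zero $k_p$ in $(1,\infty)$, and $2p-1/p<k_p<2p$.
\begin{enumerate}
\item If $k\ge2p$, that is, $\gamma\le2-2p-2/p$, then $C(p,\gamma)=\lambda^{-p}$.
\item If $p\ge p_0$, then $C(p,\gamma)=\lambda^{-p}$ if and only if $k\ge k_p$, that is, $\gamma\le2-2/p-k_p$.
\end{enumerate}
\end{thm}

\begin{rem}[Comparison]
The inequality $C>\lambda^{-p}$ for $1<k<k_p$ is due to \cite[Proposition~3.15]{SY}. Thus (1) leaves undecided an interval shorter than $1/p$.

Radial sharpness on this side was known for $k\ge p+2+\sqrt{2p^2+8}$ \cite{SY}. It was also known when $k-1$ is at least the largest zero of $[pA^2-p(p-1)A+4]^2-2p^4A^2-32$ \cite[Theorem~1.2]{D}. At $A=2p-1$ this polynomial equals $-(p^2A-4)^2<0$. So (1) strictly enlarges both regions for every $p>2$.
\end{rem}

\begin{rem}[What is not proved]
The numbers $a_p$ and $p_0$ are not explicit. We do not prove \eqref{formula} for $p=1$, nor (2) for $2<p<p_0$. For $p\ne2$, the constant remains unknown between the near-critical interval and the regions of radial sharpness.
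\end{rem}

\section{Proofs}\label{s4}

\subsection{Preliminary lemmas and propositions}

\begin{proof}[Proof of Lemma~\ref{test}]
By density we may take $W$ smooth. Let $\chi_n(t)$ equal $1$ on $n$ periods and fall to $0$ through two fixed smooth profiles. The potential
\[
\psi=e^{kt}\chi_nW-c_0\int_t^\infty e^{k\sigma}\chi_n(\sigma)\dd\sigma
\]
is compactly supported and constant near the origin, hence admissible. Each of its two energies equals $n$ times the cell energy, plus $O(1)$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{branch}]
Let $E$ be the Banach space of continuous even functions $g$ with $g(\theta+\pi)=-g(\theta)$ and $\av{g\cos\theta}=0$. Let $\Pi$ be the $L^2$-orthogonal projection of $C(\Sone)$ onto $E$. For $g\in E$, let $h\in E\cap C^2$ solve $h''+h=g$, and put $\phi=\cos\theta+ah$. Then
\[
H[\phi]=-aK,\qquad K=(k\phi,\sqrt2\phi',\phi-g).
\]
At $(a,g)=(0,0)$ we have $|K|^2\equiv2$ and $|U[\phi]|\equiv1$. Hence
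\[
\Phi(a,g)=\av{|K|^p}\big/\av{|U[\phi]|^p}
\]
is analytic near $(0,0)$ in $\R\times E$, and $\cQ_{p,a}[\phi]=|a|^p\Phi(a,g)$.

The derivative of $\Phi$ in a direction $\dot g$ is a positive multiple of
\[
\av{-|K|^qK_3\,\dot g+a(F_0\dot h+F_1\dot h')},
\]
where $F_0,F_1\in C(\Sone)$ depend analytically on $(a,g)$. The maps $\dot g\mapsto\dot h$ and $\dot g\mapsto\dot h'$ are convolutions with bounded kernels. So $\partial_g\Phi=0$ is an equation
\[
\Pi(|K|^qK_3)=a\,T(a,g),
\]
with $T$ analytic and $E$-valued. It holds at $(0,0)$, because $\Pi\cos\theta=0$.

Its linearization in $g$ at that point is a nonzero multiple of $g\mapsto\Pi[(2+q\cos^2\theta)g]$. This is an isomorphism of $E$. Indeed, $2+q\cos^2\theta>0$, and the preimage of $f$ is $(f+\mu\cos\theta)/(2+q\cos^2\theta)$ for a unique $\mu\in\R$. The analytic implicit function theorem gives $g_a$, hence $h_a$ and $\Phi_p(a)=\Phi(a,g_a)$.

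For $a\ne0$, the first variation of $\cQ_{p,a}$ at $\phi_a$ vanishes on $E\cap C^2$, and on $\phi_a$ by homogeneity. It vanishes on odd functions and on $\pi$-periodic functions by the symmetries of $\phi_a$. These directions span $C^2(\Sone)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mod}]
\emph{Step 1. The linear term.}
Let $M=|H_a|^qH_a$ and $N=|U_a|^qU_a$. Criticality means that
\[
\av{M\cdot H[\chi]-\Lambda_aN\cdot U[\chi]}=0\qquad\text{for all }\chi\in C^2(\Sone).
\]
Take $\chi=V(t,\cdot)$. Then $U=U[\chi]+(V_t,0)$ and $H=H[\chi]+(P_t-aV_t,\sqrt2Q_t,V_t)$, so
\[
\av{M\cdot H-\Lambda_aN\cdot U}=\av{M_1P_t+\sqrt2M_2Q_t+(M_3-aM_1-\Lambda_aN_1)V_t}.
\]
The coefficient of $V_t$ changes sign under $\theta\mapsto\theta+\pi$. It therefore has a periodic primitive $\mu$ of mean zero. Since $V_{t\theta}=Q_t$,
\begin{equation}\label{lin}
\av{M\cdot H-\Lambda_aN\cdot U}=\av{\tilde m\cdot U_t},\qquad\tilde m=(M_1,\sqrt2M_2-\mu).
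\end{equation}
By Lemma~\ref{branch}, as $a\to0$,
\[
\tilde m=-\sgn(a)|a|^{p-1}2^{q/2}\bigl[(\cos\theta,-3\sin\theta)+O(|a|)\bigr]
\]
uniformly in $\theta$. Put $\kappa_a=\av{\tilde m\cdot U_a}$ and $m=\tilde m/\kappa_a$. Then $m\to\frac12(\cos\theta,-3\sin\theta)$ uniformly, $m(\theta+\pi)=-m(\theta)$, and $\av{m\cdot U_a}=1$. Since $m_1$ is even and $m_2$ is odd, $\av{m\cdot U_a'}=0$.

After a rotation we may assume $\vartheta=0$. Set $w=U-\varrho U_a$ and $D=H-\varrho H_a$. The definition of $\Bp$, the identity $\av{|H_a|^p}=\Lambda_a\av{|U_a|^p}$ and \eqref{lin} give
\begin{equation}\label{gsr}
\begin{aligned}
\av{|H|^p-\Lambda_a|U|^p}={}&p\kappa_a\varrho^{p-1}\av{m\cdot U_t}\\
&+\av{\Bp(\varrho H_a,D)}-\Lambda_a\av{\Bp(\varrho U_a,w)}.
\end{aligned}
\end{equation}

\emph{Step 2. A Poincar\'e inequality.}
The choice of $\varrho$ and the maximality of $\vartheta$ give
\begin{equation}\label{orth}
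\av{m\cdot w}=0,\qquad\av{m\cdot w_\theta}=0 .
\end{equation}
For $\xi\in\R^2$ put $w_\xi=(\xi\cdot e_r,\xi\cdot e_\theta)$. Apply \eqref{Zth} to $w$, and let $\xi$ be the mean of $w_1e_r+w_2e_\theta$. This gives
\[
\|w-w_\xi\|_\infty+\av{|w_\theta-w_\xi'|}\le C\av{|D|}.
\]
As $a\to0$, the linear map $\xi\mapsto(\av{m\cdot w_\xi},\av{m\cdot w_\xi'})$ tends to the identity. So \eqref{orth} yields $|\xi|\le C\av{|D|}$, and hence $\|w\|_\infty\le C\av{|D|}$.

\emph{Step 3. Absorption.}
For small $a$, the quantities $|U_a|$, $|H_a|/|a|$ and $\Lambda_a/|a|^p$ lie between two positive constants. Using \eqref{B}, homogeneity, convexity of $\Psi$ and Jensen's inequality, we get
\begin{align*}
\Lambda_a\av{\Bp(\varrho U_a,w)}&\le C\Psi_{|a|\varrho}\bigl(|a|\,\|w\|_\infty\bigr)\le C|a|\,\Psi_{|a|\varrho}\bigl(\av{|D|}\bigr)\\
&\le C|a|\av{\Psi_{|a|\varrho}(|D|)}\le C|a|\av{\Bp(\varrho H_a,D)}.
\end{align*}
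When $C|a|\le1/2$, \eqref{gsr} implies \eqref{slice}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{reduce}]
Let $U=(P,Q)$ come from an admissible potential. Put $\varrho(t)=\av{R^r}^{1/r}$ and $\Theta=R^{1-\tau}\varrho^\tau$. Then \eqref{young}, applied with $\lambda\Theta$, gives
\begin{equation}\label{y2}
\frac{2(|H|^p-\lambda^p|U|^p)}{p\lambda^q}\ge\Theta^q\bigl(|H|^2-\lambda^2|U|^2\bigr)-\lambda^2\mathcal L,
\end{equation}
where $\mathcal L=\frac qp\Theta^p+\frac2p|U|^p-\Theta^q|U|^2$. By the choice of $\beta$,
\begin{align*}
|H|^2-\lambda^2|U|^2={}&P_t^2+(k-1)\partial_tR^2+(k^2-2k)Q^2\\
&+2Q_t^2+2(p-1)QQ_t+Q_\theta^2+2PQ_\theta .
\end{align*}
We discard $P_t^2$. Since $\Theta^q=\varrho^{q\tau}R^{r-2}$, we have $\av{\Theta^q\partial_tR^2}=\frac2p\partial_t\varrho^p$, which integrates to zero.

In the remaining terms substitute $Q_t=P_\theta-kQ$. They then depend only on $U(t,\cdot)$ and are homogeneous of degree $p$. So we may assume $\varrho=1$, and it suffices to bound their mean below by $\cF$.

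The function
\[
G=P\int_0^Q(P^2+\beta\sigma^2)^{(r-2)/2}\dd\sigma=PQR^{r-2}(1-\omega)
\]
is $C^1$ and homogeneous of degree $r$, with $G_Q=PR^{r-2}$. Euler's relation gives $G_P=QR^{r-2}(r-1-r\omega)$. From $\av{\partial_\theta G}=0$ we obtain
\[
\av{R^{r-2}\bigl((r-1)QP_\theta+PQ_\theta\bigr)}=r\av{R^{r-2}\omega QP_\theta}.
\]
Also $(p-1)QQ_t=(r-1)(QP_\theta-kQ^2)+q\tau QQ_t$. The remaining terms of $\Theta^q(|H|^2-\lambda^2|U|^2)$ therefore have mean
\[
\av{u^2\bigl[y^2+(k^2-2rk)s^2+2z^2+2q\tau sz+2r\omega s(ks+z)\bigr]}.
\]

Next, $|U|^2=R^2(1-v)$ and $\frac2p(1-(1-v)^{p/2})=v\Gamma$. Together with $R^p=u^{2+\eta}$ and $\Theta^p=u^{2-2\eta/q}$, this gives
\[
\lambda^2\av{\mathcal L}=\cX+\cV+\lambda^2\av{u^2v(1-\Gamma)}.
\]
Since $\beta s^2\ge2v$ and $r-2\ge q/2$,
\begin{equation}\label{om}
1-\omega\le\int_0^1(1-\beta s^2\sigma)^{(r-2)/2}\dd\sigma\le\int_0^1(1-v\sigma)^{r-2}\dd\sigma\le\Gamma .
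\end{equation}
Finally, $\lambda^2(\beta-1)=\bigl(k-1+\frac1{k-1}\bigr)(k-p)\le k(k-p)$. Hence $\lambda^2v(1-\Gamma)\le k(k-p)\omega s^2$, which is the required bound.

If $\cF\ge0$, integrating \eqref{y2} gives $\mathcal J\ge\lambda^p\mathcal I$. Lemma~\ref{test} shows that this is sharp.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{large}]
Suppose that $\cF<0$ along a sequence with $p\to\infty$. All asymptotic notation refers to this sequence, and in this proof $C$ is absolute. Put
\[
\delta=\frac q{\lambda^2}=kq\tau,\qquad N=\frac{kr}2,\qquad\eps=\|us\|,\qquad\nu=N\eps .
\]
Then $N\sim p^2$, both $\delta$ and $\lambda^2\eta$ are $O(1/p)$, and
\[
\frac{\lambda^2\eta^2}q=\frac\delta{N^2},\qquad k^2-2rk=S_p(k)+\delta-1\ge\delta-1 .
\]
Use $z^2+2r\omega sz\ge-r^2\omega s^2$ and $2rk-r^2-k(k-p)\sim p^2$ to get
\begin{equation}\label{F}
\cF\ge\av{u^2\bigl[y^2+(\delta-1)s^2+z^2+2q\tau sz+\tfrac12p^2\omega s^2\bigr]}-\cX-\cV .
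\end{equation}
With $\ell=R'/R$ we have, where $R>0$,
\begin{equation}\label{der}
\ell=c(ks+z)+\beta sy,\qquad u'=\tfrac r2u\ell,\qquad s'=y-s\ell .
\end{equation}

\emph{Step 1. Coarse bounds.}
Let $T=\av{u^2(s^2+y^2+z^2)}$. Since $\|u\|=1$, \eqref{der} gives $\|u-1\|_\infty^2\le C\|u'\|^2\le CN^2T$. By Taylor's formula in $\log u$,
\[
\cV\le\frac\delta{N^2}\av{u^2(\log u)^2e^{\eta|\log u|}}\le\frac{C\delta}{N^2}\av{(u-1)^2(1+u)}=o(T).
\]
Also $\cX\le Cp^{-1}\av{u^2s^2(\log u)_-}$. The set $\{u\ge e^{-\sqrt p}\}$ contributes $O(p^{-1/2}T)$. On its complement $u^2(\log u)_-\le4e^{-\sqrt p}(u-1)^2$, which contributes $O(e^{-\sqrt p}N^2T)$. So \eqref{F} and $\cF<0$ imply $\eps>0$ and
\begin{equation}\label{coarse}
\av{u^2(y^2+z^2+\tfrac12p^2\omega s^2)}\le(1+o(1))\eps^2 .
\end{equation}

\emph{Step 2. We show that $\nu\to0$.}
Let $s_0=p^{-5/4}$. The first inequality in \eqref{om} gives $\omega\ge C^{-1}\min(1,ps^2)$. Hence $\|us\mathbf 1_{\{|s|>s_0\}}\|=o(\eps)$ by \eqref{coarse}. Define
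\[
\xi=N\sgn(cs)\min\bigl(|s|,(2s_0-|s|)_+\bigr).
\]
This function is bounded, and it is locally Lipschitz on $\{u>0\}$. Since $ks_0\to0$, \eqref{der} and \eqref{coarse} give
\begin{equation}\label{xi}
\|u\xi\|=(1+o(1))\nu,\qquad\|u\xi'\|\le(1+o(1))\nu,\qquad\|u'-u\xi\|=o(\nu).
\end{equation}

Let $\xi_*$ be the truncation of $\xi$ to $[-6,6]$, and let $f_*=u\xi_*$. Let $g$ be the odd function with $g(\xi)=\frac23\xi^3$ on $[0,6]$ and $g(\xi)=36\xi-72$ on $[6,\infty)$. Extended by zero, $f_*$ and $u^2g(\xi)$ are Lipschitz on $\Sone$. By \eqref{xi} and $\av{(u^2g(\xi))'}=0$,
\[
\|u\xi'\|^2-\|f_*'\|^2=\av{u^2\bigl[\xi'^2+g'(\xi)\xi'+2\xi g(\xi)-(\xi_*'+\xi\xi_*)^2\bigr]}+o(\nu^2).
\]
The bracket equals $\xi^4/3$ almost everywhere on $\{|\xi|\le6\}$. Elsewhere it is at least $36\xi^2-144|\xi|-324\ge3\xi^2$.

Put $T_*=\av{u^2\xi^2\mathbf 1_{\{|\xi|>6\}}}$. Then $\|f_*\|^2\ge\|u\xi\|^2-T_*$. Since $\av{u'}=0$, also $\av{f_*}^2\le T_*+o(\nu^2)$. Wirtinger's inequality gives
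\[
\|f_*'\|^2\ge\|u\xi\|^2-2T_*-o(\nu^2).
\]
Comparing with \eqref{xi}, we find $\av{u^2\xi^2\min(\xi^2,1)}=o(\nu^2)$. For each fixed $\sigma\in(0,1)$ it follows that $\|u\xi\|^2\le\sigma^2+\sigma^{-2}o(\nu^2)$. Thus $\nu\to0$.

\emph{Step 3. Expansion near the radial state.}
Now $u=1+O(\nu)$ uniformly, and \eqref{xi} gives $\|\xi\|_\infty\le C\nu$. Since $\eps=o(s_0)$, the continuous function $|s|$ never equals $s_0$. As $\|s\|<s_0$, we get $|s|<s_0$ everywhere, and so $\|s\|_\infty\le C\eps$. Changing the sign of $(P,Q)$ if necessary, we have $c=1+O(\eps^2)$.

Write $f=us=\av f+f_1+f_2$, where $f_1$ is the first harmonic. Set
\[
\cR=\|z\|^2+\|f_2\|^2+\nu^2\eps^2 .
\]
By \eqref{der}, $u\ell=k(f+e)$ and $u'=N(f+e)$, where
\[
e=u\bigl[z/k+\beta sy/k+O(\eps^2)(|s|+|z|)\bigr].
\]
Since $\|y\|,\|z\|\le C\eps$ and $\eps^4=\nu^2\eps^2/N^2$, we have $\|e\|^2=o(\cR)$. Consequently $\av f^2=\av e^2=o(\cR)$.

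Integrating $(u^2s^3)'=u^2(3s^2y+(r-3)s^3\ell)$ gives
\begin{equation}\label{cub}
N\av{u^2s^2y}=-\tfrac23N^2\av{u^2s^4}+o(\cR),
\end{equation}
and $N^2\av{u^2s^4}=O(\cR)$. Moreover $f'=uy+(N-k)s(f+e)$. Squaring and using \eqref{cub}, we obtain
\[
\|f'\|^2=\|uy\|^2-\tfrac13N^2\av{u^2s^4}+o(\cR).
\]
Now $\av{u^2s^4}\ge\eps^4$ by Jensen's inequality, and $\|f'\|^2\ge\eps^2+3\|f_2\|^2-\av f^2$ by Parseval's identity. Therefore
\begin{equation}\label{gain}
\|uy\|^2-\eps^2\ge3\|f_2\|^2+\tfrac13\nu^2\eps^2-o(\cR).
\end{equation}

It remains to estimate $\cX$ and $\cV$. Put $F=(u-\av u)/N$. Then $F'=f+e$ and $\|F\|_\infty\le C\eps$. From $\|u\|=1$ we get $u-1=NF+O(\nu^2)$. Both $f$ and $F$ differ from their first harmonics by $O(\sqrt\cR)$ in $L^2$, and a product of three first harmonics has mean zero. Hence
\[
N|\av{F^3}|+N|\av{f^2F}|\le C\nu\eps\sqrt\cR\le C\cR .
\]
Since $\Gamma=1+O(p\eps^2)$, this gives
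\[
|\cX|\le Cp^{-1}\bigl(N|\av{f^2F}|+\nu^2\eps^2\bigr)=o(\cR).
\]
Taylor's formula gives, with a bounded constant $b_p$,
\[
\cV=\frac\delta{N^2}\av{(u-1)^2+b_p(u-1)^3+O(\nu^4)}=\delta\|F\|^2+o(\cR).
\]
By Wirtinger's inequality, the formula for $e$, and \eqref{cub},
\[
\|F\|^2\le\|f+e\|^2=\eps^2+\tfrac2k\av{u^2sz}+o(\cR).
\]
Thus $\cV\le\delta\eps^2+2q\tau\av{u^2sz}+o(\cR)$. Inserting these bounds and \eqref{gain} into \eqref{F} yields $\cF\ge(\frac13-o(1))\cR>0$, a contradiction.
\end{proof}

\subsection{The near-critical constant}

\begin{proof}[Proof of Theorem~\ref{T1}]
For an admissible potential, the function $\varrho(t)=\max_\vartheta\av{m^\vartheta\cdot U(t,\cdot)}$ is Lipschitz and tends to zero at both ends. Suppose it is differentiable at $t_0$, and let $\vartheta$ be a maximizer there. Then $\varrho(t)-\av{m^\vartheta\cdot U(t,\cdot)}$ has a minimum at $t_0$, so $\varrho'(t_0)=\av{m^\vartheta\cdot U_t(t_0,\cdot)}$.

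The first term on the right of \eqref{slice} is therefore $\kappa_a(\varrho^p)'$ almost everywhere. Integrating gives \eqref{stab} with $\Lambda_a$ in place of $1/C(p,\gamma)$. Hence $C(p,\gamma)^{-1}\ge\Lambda_a$, and Lemma~\ref{test} gives equality.

Apply \eqref{slice} to $V=\phi(\theta)$, for which $U_t=0$. It shows that $\cQ_{p,a}[\phi]\ge\Lambda_a$, with equality only if $H[\phi]=\varrho H_a^\vartheta$. The first component then gives $\phi=\varrho\phi_a^\vartheta$.

For the expansion we use the notation of the proof of Lemma~\ref{branch}. Take $g=ag_1+O(a^2)$ in $E$, and put $\zeta=\cos\theta+g_1$. The $O(a^2)$ parts of $\phi$ and $g$ do not contribute at order $a^2$, because they are orthogonal to the first harmonics. We find
\begin{align*}
2^{-p/2}\av{|K|^p}&=1-\frac p4a+\frac p8\av{(2+q\cos^2\theta)\zeta^2}a^2+O(|a|^3),\\
\av{|U[\phi]|^p}&=1-\frac p2a+\frac{p(3p-2)}{16}a^2+O(|a|^3).
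\end{align*}
Since $\phi_a$ is a minimizer, its $\zeta$ minimizes $\av{(2+q\cos^2\theta)\zeta^2}$ on $\cos\theta+E$. Thus $\zeta$ is proportional to $\cos\theta/(2+q\cos^2\theta)$, with $\av{\zeta\cos\theta}=1/2$. The minimum is
\[
\frac14\av{\frac{\cos^2\theta}{2+q\cos^2\theta}}^{-1}=\frac{p+\sqrt{2p}}4 .
\]
Taking logarithms gives \eqref{exp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Direct expansion gives $\cQ_{1,a}[\cos\theta]=\sqrt2|a|(1+a/4+O(a^2))$. By Lemma~\ref{test}, only the matching lower bound for $\mathcal J/\mathcal I$ is needed. Below, integrals are over $t\in\R$.

Normalize $\mathcal I=2\pi$ and put $h(t)=\av{|H|}$, so that $\mathcal J/\mathcal I=\int h$. We may assume $\int h\le\sqrt2|a|(1+|a|)$. Let $w(t)=2\av{Qe_\theta}$, so that $w\cdot e_r$ is the first harmonic of $V$, and let $B=w'-aw$. The first harmonic of $H$ is
\[
\bigl((B'+kB)\cdot e_r,\ \sqrt2B\cdot e_\theta,\ B\cdot e_r\bigr).
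\]
As in \cite[Lemma~3.3]{D}, pair $H$ with the unit vector $M=2^{-1/2}(n\cdot e_r,\sqrt2n\cdot e_\theta,n\cdot e_r)$. Here $n=B/|B|$, and $n$ is any unit vector where $B=0$. With $d=h-\av{M\cdot H}\ge0$, we get almost everywhere
\begin{equation}\label{h}
h=d+2^{-3/2}|B|'+\sqrt2(1-a/4)|B| .
\end{equation}

We have $\av Z=w+B/2$ and $|B|\le Ch$, so \eqref{Zth} gives $\|Z-w\|_\infty\le Ch$. Expand $|Z|$ at $w$ and use $\int B\cdot w/|w|=-a\int|w|$. This gives
\begin{equation}\label{w}
1\le\Bigl(1-\frac a2\Bigr)\int|w|+C\mathcal E,\qquad\int|B|\ge|a|\int|w|,
\end{equation}
where $\mathcal E=\int\min(h,h^2/|w|)$. The trivial bound $\mathcal E\le C|a|$, together with \eqref{h} and \eqref{w}, yields $\int d\le Ca^2$.

Since $M_1=M_3$, we have $|H_1-H_3|^2\le4|H|(|H|-M\cdot H)$. Taking first harmonics gives $|B'-aB|\le C\sqrt{hd}$. Hence $\int|B'|\le C|a|^{3/2}$.

Let $L=|a|^{-1/4}$ and $S=(|w|^2+L^2|B|^2)^{1/2}$. The Lipschitz function $\Xi=B\cdot w/S$ of $(w,B)$ satisfies
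\[
\partial_w\Xi\cdot B\ge L^2|B|^4/S^3,\qquad|\partial_w\Xi\cdot w|\le|B|,\qquad|\partial_B\Xi|\le2 .
\]
Integrating $\dd\Xi/\dd t$, with $w'=B+aw$, we obtain
\[
\int_{\{|w|\le L|B|\}}|B|\le CL\int\bigl(|B'|+|a||B|\bigr)\le C|a|^{5/4}.
\]
On the complementary set, $|B|^2/|w|\le|B|/L$. Since $h\le2|B|+|B'|+d$, it follows that $\mathcal E\le C|a|^{5/4}$. Now \eqref{h} and \eqref{w} give
\[
\int h\ge\sqrt2|a|\,\frac{1-a/4}{1-a/2}\bigl(1-C|a|^{5/4}\bigr),
\]
which is the required bound.
\end{proof}

\subsection{Failure of the angular formula}

\begin{proof}[Proof of Theorem~\ref{T3}]
Apply Lemma~\ref{test} with $c_0=1$ and the function $\eps W$. Then $|H|^2=\lambda^2+2\eps LW+O(\eps^2)$, where
\[
LW=W_{\theta\theta}-aW_{tt}+\kappa W_t+\lambda^2kW,\qquad\kappa=2a^2-a+1 .
\]
Note that $0<\kappa<2\lambda^2$. For a positive integer $n$, put $\xi_\pm=n(t/\sqrt a\pm\theta)$ and
\[
W=\frac{\sqrt a}n(\sin\xi_++\sin\xi_-)+\frac\kappa{4n^2}\sin\xi_+\sin\xi_- .
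\]
Since $\partial_\theta^2-a\partial_t^2=-4n^2\partial_{\xi_+}\partial_{\xi_-}$,
\[
LW=\kappa\bigl[1-(1-\cos\xi_+)(1-\cos\xi_-)\bigr]+O(1/n).
\]
Fix $n$ so large that $\max LW<2\lambda^2$. At $t=\theta=0$ we have $P=1+2\eps$. So for a small fixed $\eps>0$,
\[
\max|H|<\lambda\max|U| .
\]
These fields do not depend on $p$. Hence $\int|H|^p<\lambda^p\int|U|^p$ on a period cell for all large $p$, and Lemma~\ref{test} gives $C(p,\gamma)>\lambda^{-p}$.

Now let $a\ge1$, $p>2$ and $U=(P,Q)=U[\phi]$. Then $P'=kQ$ with $k\le0$, and
\[
|H|^2-\lambda^2|U|^2=(a^2-1)Q^2+Q'^2+2PQ'\ge2PQ' .
\]
The function $G=P\int_0^Q(P^2+\sigma^2)^{q/2}\dd\sigma$ satisfies $QG_P\ge0$. From $\av{\partial_\theta G}=0$ we get $\av{|U|^qPQ'}=-k\av{QG_P}\ge0$. Then \eqref{young} with $\Theta=\lambda|U|$ gives $\cQ_{p,a}[\phi]\ge\lambda^p$.
\end{proof}

\subsection{The radial transition}

\begin{proof}[Proof of Theorem~\ref{T4}]
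For $1\le k\le2p-1$ we have $S_p(k)\le-p$. For $k\ge2p-1$ we have $S_p'(k)\ge2k-2p-q>0$, and $S_p(2p)>0$. So there is a unique zero $k_p$ in $(1,\infty)$, and it lies in $(2p-1,2p)$. At this zero, $k_p>3p/2$ and $q/\lambda^2\le q/(2p-2)^2\le1/16$. Hence
\[
2p-k_p=\frac{1+q/\lambda^2}{k_p}<\frac1p .
\]

For (1), take $\tau=0$ in Section~\ref{red}, so that $r=p$ and $\cX=\cV=0$. Since $2z^2+2p\omega sz\ge-p^2\omega s^2/2$,
\[
\cF\ge\av{u^2s^2\Bigl[(1-\omega)k(k-2p)+\omega p\Bigl(k-\frac p2\Bigr)\Bigr]}\ge0
\]
when $k\ge2p$. Lemma~\ref{reduce} gives the claim.

For (2), the range $k\ge2p$ is covered by (1). The range $k_p\le k\le2p$ follows from Proposition~\ref{large} and Lemma~\ref{reduce}. If $1<k<k_p$, then $S_p(k)<0$. By \cite[Proposition~3.15]{SY}, for $1<p<\infty$ and $a\ne0$ this inequality implies $C(p,\gamma)>\lambda^{-p}$.
\end{proof}

\end{document}
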